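\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\maj}{\mathrm{maj}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\iDes}{\mathrm{iDes}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\Stir}{\mathrm{Stir}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Par}{\mathrm{Box}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\FF}{\mathbb{F}}
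\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[A short proof of the Huang--Rhoades theorem]
{A short proof of the Huang--Rhoades theorem on ordered set partitions
and the 0-Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For positive integers $k \leq n$ and any field $\FF$, Huang and Rhoades defined a
graded quotient $S_{n,k}$ of $\FF[x_1,\dots,x_n]$ on which the 0-Hecke algebra acts.
They proved that it is isomorphic to the module spanned by the ordered set partitions
of $\{1,\dots,n\}$ with $k$ blocks. We give a short, self-contained proof of this
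theorem and its graded refinement. One relation between elementary and complete
symmetric polynomials identifies $S_{n,k}$ with the space of polynomials whose
exponents are less than $k$, modulo the span of part of a triangular basis. The
module structure is read off from the rest of that basis. The same presentation holds
for the ring $R_{n,k}$ of Haglund, Rhoades, and Shimozono, and this explains why the
two rings have the same graded character.
\end{abstract}

\keywords{Hecke algebra, ordered set partition, coinvariant algebra, descent basis}
\maketitle

\section{Introduction}
\label{Introduction}

This paper gives a new proof of the theorem of Huang and Rhoades \cite{HR} that
describes their generalized coinvariant algebra as a module over the 0-Hecke algebra.

Fix a field $\FF$ and positive integers $k \leq n$, and put
$\FF[\xx_n] := \FF[x_1,\dots,x_n]$. Write $e_d$ for the elementary symmetric
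polynomial of degree $d$ in all $n$ variables, and $h_d(x_1,\dots,x_i)$ for the
complete homogeneous one in the variables shown. Consider the ideals
\begin{align*}
I_{n,k} &:= \langle x_1^k, x_2^k, \dots, x_n^k,\ e_{n-k+1}, \dots, e_n \rangle, \\
J_{n,k} &:= \langle h_k(x_1), h_k(x_1,x_2), \dots, h_k(x_1,\dots,x_n),\
e_{n-k+1}, \dots, e_n \rangle.
\end{align*}
The quotient $R_{n,k} := \FF[\xx_n]/I_{n,k}$ is a graded module for the symmetric
group $\symm_n$. Haglund, Rhoades, and Shimozono \cite{HRS} introduced it, over $\QQ$,
in connection with the Delta Conjecture. The quotient $S_{n,k} := \FF[\xx_n]/J_{n,k}$
of \cite{HR} is a graded module for the 0-Hecke algebra $H_n(0)$, which acts through
isobaric Demazure operators. For $k=n$ both rings are the classical coinvariant
algebra, whose 0-Hecke structure was found by Huang \cite{Huang}.

Let $\OP_{n,k}$ be the set of ordered set partitions of $[n] := \{1,\dots,n\}$ with
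$k$ blocks. We prove the following results of \cite{HR}. The first is the main
theorem, and the notation is explained in the body of the paper.
\begin{itemize}
\item There are isomorphisms of $H_n(0)$-modules
\begin{equation*}
S_{n,k} = \bigoplus_{(\alpha,\ii) \in A_{n,k}} N_{\alpha,\ii}
\ \cong\ \bigoplus_{\gamma \models n}
P_\gamma^{\oplus \binom{n-\ell(\gamma)}{k-\ell(\gamma)}}
\ \cong\ \FF[\OP_{n,k}],
\end{equation*}
where the $P_\gamma$ are the indecomposable projective modules and
$N_{\alpha,\ii} \cong P_{\alpha,\alpha\cup\ii}$ (Theorem~\ref{main}).
\item The generalized Garsia--Stanton monomials form a basis of $S_{n,k}$
(Theorem~\ref{basis}). So do the generalized Artin monomials, and the Hilbert series
is $\rev_q([k]!_q \, \Stir_q(n,k))$ (Theorem~\ref{artin}).
\item The characteristics $\ch_t(S_{n,k})$, $\Ch_t(S_{n,k})$, and $\Ch_{q,t}(S_{n,k})$
have explicit formulas, and $\Ch_t(S_{n,k})$ is the graded Frobenius series of
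$R_{n,k}$ over $\QQ$ (Theorem~\ref{characteristic} and Corollary~\ref{frobenius}).
\end{itemize}

The proof in \cite{HR} is the only earlier one we know. It begins by computing
$\dim S_{n,k}$. The lower bound comes from a finite point set over an extension of
$\FF$. The upper bound comes from Gr\"obner theory, using identities for Demazure
characters and an enumeration of monomials from \cite{HRS}. A straightening argument
then gives a spanning set of the right size, and results of \cite{HuangTab} give the
decomposition into projectives. Huang, Rhoades, and Scrimshaw \cite{HRSc} later treated
a deformation over the generic Hecke algebra. They also use point sets and \cite{HRS},
and they note that their argument does not give the 0-Hecke results.

Our proof needs no prior knowledge of the dimension. Let $V_m$ be the span of the
monomials whose exponents are all less than $m$. The new step is a direct proof, a few
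lines long, that
\begin{equation}
\label{presentation}
S_{n,k} \cong V_k \big/ \big( e_{n-k+1} V_{k-1} + \cdots + e_n V_{k-1} \big).
\end{equation}
The space $V_k$ has a triangular basis of products $e_\mu b_w$, and the denominator
in \eqref{presentation} is spanned by a subset of this basis. The remaining basis
elements fall into groups that span copies of the $P_\gamma$. The same products
decompose $\FF[\OP_{n,k}]$, so the isomorphism is explicit. Beyond standard facts about
reduced words, the proof of the main theorem uses no outside result.

The triangular basis is not new, although we prove what we need about it. Garsia
\cite{Garsia} showed that the products of descent monomials with the $e_\mu$ form a
basis of the polynomial ring; see also \cite{GS}. Our order on monomials is a variant
of the one used by Adin, Brenti, and Roichman \cite{ABR}, and the polynomials $b_w$ are
Huang's \cite{Huang}. The closest work to ours is that of Meyer \cite{Meyer}, who uses
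a basis of this kind for $V_k$ to study $R_{n,k}$. He takes the basis theorem of
\cite{HRS} as input, and the analog of \eqref{presentation} for $R_{n,k}$ over $\QQ$
can be deduced from the two together. Kroes \cite{Kroes}, following Braun and Olsen
\cite{BO}, truncates such a basis in a Stanley--Reisner version of $R_{n,k}$.

{\bf Section~\ref{Background}} fixes notation.
{\bf Section~\ref{Bounded}} proves \eqref{presentation},
{\bf Section~\ref{Garsia}} constructs the triangular basis, and
{\bf Section~\ref{Module}} completes the proof of the main theorem.
The other results listed above are deduced in {\bf Section~\ref{Characteristic}} and
{\bf Section~\ref{Hilbert}}, and {\bf Section~\ref{Conclusion}} contains two remarks.

\section{Background}
\label{Background}

\subsection{Compositions and ordered set partitions}
For a sequence $a = (a_1,\dots,a_n)$, put $\Des(a) := \{ j : a_j > a_{j+1} \}$. We
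regard $w \in \symm_n$ as the sequence $w(1) \cdots w(n)$. Then $\des(w)$ and $\maj(w)$
are the size and the sum of $\Des(w)$, the length of $w$ is its inversion number
$\inv(w)$, and $\iDes(w) := \Des(w^{-1})$.

A composition $\alpha \models n$ with $\ell(\alpha)$ parts is determined by the set
$\Des(\alpha) \subseteq [n-1]$ of its proper partial sums. The sum of this set is
$\maj(\alpha)$, and its complement in $[n-1]$ is $\Des(\alpha^c)$. We write
$\alpha \preceq \beta$ if $\Des(\alpha) \subseteq \Des(\beta)$, and in that case we put
\[
W(\alpha,\beta) := \{ w \in \symm_n :
\Des(\alpha) \subseteq \Des(w) \subseteq \Des(\beta) \}.
\]
Let $w_0(\alpha)$ be the longest element of the group generated by the transpositions
$s_j = (j, j+1)$ with $j \in \Des(\alpha)$.

Let $\OP_\alpha$ be the set of ordered set partitions whose block sizes are the parts
of $\alpha$, in order. Listing the blocks in turn, each in increasing order, identifies
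its elements with the pairs $(w,\alpha)$ such that $\Des(w) \subseteq \Des(\alpha)$.

\subsection{The 0-Hecke algebra}
The $\FF$-algebra $H_n(0)$ is generated by idempotents $\pi_1,\dots,\pi_{n-1}$ subject
to the braid relations of $\symm_n$. The elements $\pib_i := \pi_i - 1$ also satisfy
the braid relations, and $\pib_i \pi_i = 0$. Products along reduced words give two
bases $\{\pi_w\}$ and $\{\pib_w\}$ indexed by $\symm_n$, and
\begin{equation}
\label{multiplication}
\pib_i \pib_w = \begin{cases}
-\pib_w & \text{if } i \in \iDes(w), \\
\pib_{s_i w} & \text{otherwise.}
\end{cases}
\end{equation}
In the second case $\inv(s_i w) = \inv(w)+1$ and $\Des(s_i w) \supseteq \Des(w)$. For
$\alpha \preceq \beta$, set
\[
P_{\alpha,\beta} := H_n(0)\, \pib_{w_0(\alpha)} \pi_{w_0(\beta^c)}
\qquad \text{and} \qquad P_\alpha := P_{\alpha,\alpha}.
\]
Norton \cite{Norton} proved that the $P_\alpha$ are the indecomposable projective
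modules. We recognize these modules by the following standard argument
(cf.\ \cite{HuangTab, HR}).

\begin{lemma}
\label{recognition}
Let $\alpha \preceq \beta$, and let $v$ be an element of an $H_n(0)$-module with
$\pib_j v = 0$ for all $j \notin \Des(\beta)$. The vectors $\pib_w v$ for
$w \in W(\alpha,\beta)$ span $H_n(0) \pib_{w_0(\alpha)} v$. If they are linearly
independent, then $\pib_w v \mapsto \pib_w \pi_{w_0(\beta^c)}$ is an isomorphism from
this module to $P_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
We have $\Des(w) \supseteq \Des(\alpha)$ exactly when some reduced word for $w$ ends in
a reduced word for $w_0(\alpha)$. By \eqref{multiplication}, the corresponding $\pib_w$
span $H_n(0)\pib_{w_0(\alpha)}$. If $w$ has a descent $j \notin \Des(\beta)$, then $w$
has a reduced word ending in $s_j$, so $\pib_w v = 0$. This proves the first claim.
Together with \eqref{multiplication}, it also describes the action of each $\pib_i$ on
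the spanning vectors by a rule that does not depend on $v$.

It remains to see that $v = \pi_{w_0(\beta^c)}$ satisfies both hypotheses. For
$j \notin \Des(\beta)$ it is killed by $\pib_j$, since $w_0(\beta^c)$ has a reduced
word starting with $s_j$. For $\Des(w) \subseteq \Des(\beta)$ the lengths of $w$ and
$w_0(\beta^c)$ add, so $\pib_w v$ is $\pi_{w w_0(\beta^c)}$ plus shorter terms. These
elements are independent.
\end{proof}

\subsection{The two actions}
The action of $H_n(0)$ on $\FF[\OP_{n,k}]$ preserves each $\FF[\OP_\alpha]$. It is
given by
\begin{equation}
\label{op-action}
\pib_i \sigma = \begin{cases}
s_i(\sigma) & \text{if the block of $i$ precedes the block of $i+1$,} \\
0 & \text{if $i$ and $i+1$ share a block,} \\
-\sigma & \text{if the block of $i$ follows the block of $i+1$.}
\end{cases}
\end{equation}
On $\FF[\xx_n]$, permutations act by $w(x_i) = x_{w(i)}$, and $H_n(0)$ acts by
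\begin{equation}
\label{poly-action}
\pib_i f = x_{i+1} \, \frac{f - s_i f}{x_i - x_{i+1}}.
\end{equation}
Thus $\pib_i f = 0$ if and only if $s_i f = f$. We also have
$\pib_i(fg) = (\pib_i f) g + (s_i f)(\pib_i g)$, so $H_n(0)$ commutes with
multiplication by symmetric polynomials. The operator $\pib_i$ kills every generator
of $J_{n,k}$ except $h_k(x_1,\dots,x_i)$, which it sends to
$h_k(x_1,\dots,x_{i+1}) - h_k(x_1,\dots,x_i)$. Hence $J_{n,k}$ is a submodule.

\section{Polynomials with bounded exponents}
\label{Bounded}

Recall that $V_m$ is spanned by the monomials with all exponents less than $m$, so that
$V_0 = 0$. Let $K_m$ be the ideal generated by $h_m(x_1,\dots,x_i)$ for
$1 \leq i \leq n$. The $i$th generator is monic of degree $m$ in $x_i$ over
$\FF[x_1,\dots,x_{i-1}]$. Adjoining the variables one at a time therefore gives
\begin{equation}
\label{division}
\FF[\xx_n] = V_m \oplus K_m \qquad (m \geq 0).
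\end{equation}
Since $h_{p+1}(x_1,\dots,x_i) = \sum_{l \leq i} x_l \, h_p(x_1,\dots,x_l)$, we also
have $K_p \subseteq K_m$ for $p \geq m$. Put
\[
U := e_{n-k+1} V_{k-1} + \cdots + e_n V_{k-1}.
\]
The monomials of each $e_j$ are squarefree, so $U \subseteq V_k$.

\begin{proposition}
\label{key}
We have $J_{n,k} = K_k \oplus U$ and
$I_{n,k} = \langle x_1^k, \dots, x_n^k \rangle \oplus U$. Consequently the inclusion of
$V_k$ in $\FF[\xx_n]$ identifies $V_k/U$ with $S_{n,k}$, and also with $R_{n,k}$.
\end{proposition}

\begin{proof}
Let $E_j := \langle e_j, \dots, e_n \rangle$ and $E_{n+1} := 0$. Fix $n-k < j \leq n$
and $1 \leq i \leq n$. The series
\[
\prod_{l=1}^n (1 - x_l z) \cdot \prod_{l=1}^i \frac{1}{1 - x_l z}
\]
is a polynomial in $z$ of degree less than $n$. Since $j+k-1 \geq n$, its coefficient
of $z^{j+k-1}$ vanishes:
\[
\sum_{r=0}^n (-1)^r e_r \, h_{j+k-1-r}(x_1,\dots,x_i) = 0.
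\]
The terms with $r<j$ lie in $K_k$, and those with $r>j$ lie in $E_{j+1}$. The remaining
term is $\pm e_j h_{k-1}(x_1,\dots,x_i)$. Hence $e_j K_{k-1} \subseteq K_k + E_{j+1}$.
Multiplying \eqref{division} for $m = k-1$ by $e_j$, we obtain
\[
K_k + E_j = K_k + e_j V_{k-1} + E_{j+1}.
\]
Applying this for $j = n-k+1, \dots, n$ in turn gives $J_{n,k} = K_k + U$. As
$U \subseteq V_k$, equation \eqref{division} for $m=k$ shows that this sum is direct
and that $V_k/U \cong S_{n,k}$.

For $I_{n,k}$, replace $h_m(x_1,\dots,x_i)$ by $h_m(x_i) = x_i^m$ throughout, and
replace the second product above by its single factor $1/(1-x_i z)$.
\end{proof}

\section{Garsia--Stanton type bases}
\label{Garsia}

\subsection{Leading monomials}
A \emph{shape} is a weakly decreasing sequence $\lambda$ of $n$ nonnegative integers.
We compare sequences lexicographically. Put $\omega_j := (1^j, 0^{n-j})$, and
$\omega_D := \sum_{j \in D} \omega_j$ for a set $D$.

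Every monomial equals $w(\xx^\lambda) = x_{w(1)}^{\lambda_1} \cdots x_{w(n)}^{\lambda_n}$
for a unique shape $\lambda$ and a unique $w$ with $\Des(w) \subseteq \Des(\lambda)$.
We denote it by $[\lambda,w]$. Any other permutation carrying $\xx^\lambda$ to this
monomial has more inversions than $w$. Partially order the monomials by
\[
[\nu,u] \prec [\lambda,w] \iff \nu < \lambda, \text{ or }
\nu = \lambda \text{ and } \inv(u) > \inv(w).
\]
A polynomial has \emph{leading monomial} $m$ if it is $m$ plus a linear combination of
monomials $\prec m$. The monomials in $V_k$ form a finite, downward closed set. Hence
any family of polynomials whose leading monomials run once through this set is a basis
of $V_k$.

Let $L_\lambda$ be the span of the monomials of shape $\leq \lambda$ modulo the span of
the monomials of shape $<\lambda$.

\begin{lemma}
\label{layer}
Both of these spans are $H_n(0)$-submodules. If $\Des(\beta) = \Des(\lambda)$, then
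$[\lambda,w] \mapsto (w,\beta)$ is an isomorphism $L_\lambda \cong \FF[\OP_\beta]$. If
$\Des(w) \subseteq \Des(\lambda)$, then $\pib_w \xx^\lambda$ has leading monomial
$[\lambda,w]$.
\end{lemma}

\begin{proof}
Let $m$ be a monomial in which $x_i$ and $x_{i+1}$ have exponents $a$ and $b$. By
\eqref{poly-action}, $\pib_i m$ is $s_i m$, $0$, or $-m$ according as $a>b$, $a=b$, or
$a<b$, up to terms in which $a$ and $b$ are replaced by two exponents strictly between
them. Those terms have smaller shape. Comparison with \eqref{op-action} gives the first
two claims.

For the last claim it suffices to show that $\pib_w (\mathrm{id},\beta) = (w,\beta)$.
We induct on $\inv(w)$. Write $w = s_i u$ with $\inv(u) < \inv(w)$, so that
$\Des(u) \subseteq \Des(w)$. Then $i+1$ precedes $i$ in $w$. Blocks are increasing, so
these letters lie in different blocks of $(w,\beta)$. Exchanging them gives
$(u,\beta)$, and $\pib_i (u,\beta) = (w,\beta)$ by \eqref{op-action}.
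\end{proof}

\begin{lemma}
\label{times-e}
If $f$ has leading monomial $[\lambda,w]$ and $1 \leq j \leq n$, then $e_j f$ has
leading monomial $[\lambda + \omega_j, w]$.
\end{lemma}

\begin{proof}
The map $[\lambda,w] \mapsto [\lambda+\omega_j,w]$ preserves $\prec$, so we may assume
that $f = [\lambda,w]$. Let $y$ be a monomial of $e_j$ and write $yf = [\nu,u]$. Then
$\nu = a+b$, where $\xx^a = u^{-1}(f)$ and $\xx^b = u^{-1}(y)$. Since $a$ and $b$ are
rearrangements of $\lambda$ and $\omega_j$, we have $a \leq \lambda$ and
$b \leq \omega_j$. So $\nu \leq \lambda + \omega_j$, with equality only if
$a = \lambda$ and $b = \omega_j$. In that case $u(\xx^\lambda) = f$. Hence either
$\inv(u) > \inv(w)$, or else $u = w$ and $y = x_{w(1)} \cdots x_{w(j)}$. This last
choice of $y$ does give $[\lambda+\omega_j,w]$.
\end{proof}

\subsection{A basis of $S_{n,k}$}
Let $w \in \symm_n$, and let $\mu$ be a partition with $\ell(\mu)$ parts, all at most
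$n$. Put
\[
b_w := \pib_w \, \xx^{\omega_{\Des(w)}}, \qquad
e_\mu := \prod_i e_{\mu_i}, \qquad
\mu' := \sum_i \omega_{\mu_i}.
\]
By Lemmas~\ref{layer} and~\ref{times-e},
\begin{equation}
\label{leading}
e_\mu b_w \text{ has leading monomial } [\,\omega_{\Des(w)} + \mu', \, w\,].
\end{equation}
Every monomial $[\lambda,w]$ occurs exactly once in \eqref{leading}. Indeed, $\lambda$
is uniquely a sum of $\omega_j$'s, and the condition $\Des(w) \subseteq \Des(\lambda)$
says that $\omega_j$ occurs in this sum for each $j \in \Des(w)$. The largest exponent
of the monomial in \eqref{leading} is $\des(w) + \ell(\mu)$.

Let $\Par(d)$ be the set of partitions with fewer than $k-d$ parts, all at most $n-k$.
Then
\begin{equation}
\label{box}
\sum_{\mu \in \Par(d)} t^{|\mu|} = \qbin{n-1-d}{k-1-d}_t ,
\end{equation}
where both sides are zero for $d \geq k$. The generalized Garsia--Stanton monomials of
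\cite{HRS, HR} are
\[
\GS_{n,k} := \{\, [\,\omega_{\Des(w)} + \mu', \, w\,] :
w \in \symm_n, \ \mu \in \Par(\des(w)) \,\}.
\]

\begin{theorem}
\label{basis}
Any family of polynomials whose leading monomials run once through $\GS_{n,k}$ descends
to a basis of $S_{n,k}$. In particular this holds for $\GS_{n,k}$ itself, and for
\begin{equation}
\label{product-basis}
\{ e_\mu b_w : w \in \symm_n, \ \mu \in \Par(\des(w)) \}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{leading}, the set $\BBB_m := \{ e_\mu b_w : \des(w) + \ell(\mu) < m \}$ is a
basis of $V_m$. Multiplication by $e_j$ carries $\BBB_{k-1}$ onto the set of elements
of $\BBB_k$ for which $\mu$ has a part $j$. So the elements of $\BBB_k$ for which $\mu$
has a part greater than $n-k$ form a basis of $U$. Their leading monomials are the
monomials of $V_k$ outside $\GS_{n,k}$. The given family therefore completes them to a
basis of $V_k$, and Proposition~\ref{key} applies.
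\end{proof}

\section{Module structure over the 0-Hecke algebra}
\label{Module}

Let $\sigma = (w,\alpha) \in \OP_{n,k}$, with
$\Des(\alpha) = \{d_1 < \cdots < d_{k-1}\}$. Let $\nu(\sigma)$ be the partition with
one part $d_i$ for each $d_i \notin \Des(w)$. Let $\mu(\sigma)$ be the partition with
one part $d_i - i$ for each such $d_i$, zeros being discarded. Both depend only on
$\alpha$ and $\Des(w)$.

For fixed $w$, the map $\alpha \mapsto \mu(w,\alpha)$ is a bijection onto
$\Par(\des(w))$. To see this, note that choosing $\alpha$ amounts to marking
$k-1-\des(w)$ elements of $[n-1] \setminus \Des(w)$ and leaving $n-k$ unmarked. The
part $d_i - i$ counts the unmarked elements below the marked element $d_i$. This is
the usual bijection between binary words and partitions in a rectangle.

Next we recall the summands used in \cite{HR}. Let $A_{n,k}$ be the set of pairs
$(\alpha,\ii)$, where $\alpha \models n$ satisfies
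$\Des(\alpha) \cap [n-k] = \varnothing$ and $\ii = (i_1,\dots,i_n)$ is a shape with
$i_1 \leq k - \ell(\alpha)$ and $i_j = 0$ for $j > n-k$. For such a pair put
$\lambda = \omega_{\Des(\alpha)} + \ii$ and $\xx_{\alpha,\ii} := \xx^\lambda$. Let
$\alpha \cup \ii$ be the composition with descent set
$\Des(\lambda) = \Des(\alpha) \cup \Des(\ii)$. Finally, let $N_{\alpha,\ii}$ be the
submodule of $S_{n,k}$ generated by $\pib_{w_0(\alpha)} \xx_{\alpha,\ii}$.

\begin{theorem}
\label{main}
Let $k \leq n$ be positive integers and let $\FF$ be any field.
\begin{enumerate}
\item[(i)] As a graded $H_n(0)$-module, $S_{n,k}$ is a direct sum with one copy of
$P_\gamma$ in degree $\maj(\gamma) + |\mu|$ for each $\gamma \models n$ and each
$\mu \in \Par(\ell(\gamma)-1)$. In particular, the multiplicity of $P_\gamma$ is
$\binom{n-\ell(\gamma)}{k-\ell(\gamma)}$.
\item[(ii)] There is an isomorphism of $H_n(0)$-modules
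$\Phi \colon \FF[\OP_{n,k}] \to S_{n,k}$.
\item[(iii)] We have $S_{n,k} = \bigoplus_{(\alpha,\ii) \in A_{n,k}} N_{\alpha,\ii}$.
The polynomials $\pib_w \xx_{\alpha,\ii}$ for $w \in W(\alpha,\alpha \cup \ii)$ descend
to a basis of $N_{\alpha,\ii}$, and
$\pib_w \xx_{\alpha,\ii} \mapsto \pib_w \pi_{w_0((\alpha \cup \ii)^c)}$ is an
isomorphism $N_{\alpha,\ii} \cong P_{\alpha,\alpha \cup \ii}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Group the basis \eqref{product-basis} according to $\mu$ and the composition
$\gamma$ with $\Des(\gamma) = \Des(w)$. Each group consists of the vectors $\pib_w v$
for $w \in W(\gamma,\gamma)$, where $v = e_\mu \xx^{\omega_{\Des(\gamma)}}$. This $v$
is symmetric in $x_j$ and $x_{j+1}$ for $j \notin \Des(\gamma)$, so the group spans a
copy of $P_\gamma$ by Lemma~\ref{recognition}. The multiplicity is \eqref{box} at
$t=1$.

(ii) Fix $\alpha \models n$ with $k$ parts. Use Lemma~\ref{layer} to identify
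$\FF[\OP_\alpha]$ with $L_\lambda$ for $\lambda = \omega_{\Des(\alpha)}$. For
$\sigma = (w,\alpha)$, the polynomial $e_{\nu(\sigma)} b_w$ has leading monomial
$[\lambda,w]$ by \eqref{leading}. Its class in $\FF[\OP_\alpha]$ therefore has the form
\begin{equation}
\label{g-basis}
g_\sigma = (w,\alpha) + \sum_{\inv(u) > \inv(w)} c_u \, (u,\alpha),
\end{equation}
and the $g_\sigma$ form a basis.

Now fix $\gamma \preceq \alpha$ as well. The $g_\sigma$ with $\Des(w) = \Des(\gamma)$
are the vectors $\pib_w v$, where $v$ is the class of
$e_{\nu(\sigma)} \xx^{\omega_{\Des(\gamma)}}$. (This polynomial has leading monomial
$\xx^\lambda$ by Lemma~\ref{times-e}.) As in (i), Lemma~\ref{recognition} identifies
their span with $P_\gamma$. In both cases the vector indexed by $w$ corresponds to
$\pib_w \pi_{w_0(\gamma^c)}$. Hence
\[
\Phi(g_\sigma) := e_{\mu(\sigma)} b_w \qquad (\sigma = (w,\alpha) \in \OP_{n,k})
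\]
defines a module homomorphism. By the bijection at the start of this section, it
carries the basis $\{g_\sigma\}$ bijectively onto the basis \eqref{product-basis}.

(iii) A monomial $[\lambda,w]$ lies in $\GS_{n,k}$ exactly when $\lambda_1 < k$ and
$\lambda - \omega_{\Des(w)}$ vanishes beyond position $n-k$. Define $\alpha$ by
$\Des(\alpha) = \Des(w) \setminus [n-k]$, and put
$\ii = \lambda - \omega_{\Des(\alpha)}$. Then the two conditions say precisely that
$(\alpha,\ii) \in A_{n,k}$. Conversely, if $(\alpha,\ii) \in A_{n,k}$ and
$w \in W(\alpha,\alpha\cup\ii)$, then $\Des(\ii) \subseteq [n-k]$ forces
$\Des(\alpha) = \Des(w) \setminus [n-k]$. So by Lemma~\ref{layer}, the leading
monomials of all the polynomials $\pib_w \xx_{\alpha,\ii}$ in the statement run once
through $\GS_{n,k}$. By Theorem~\ref{basis} these polynomials form a basis of
$S_{n,k}$. Now apply Lemma~\ref{recognition} with $v = \xx_{\alpha,\ii}$ and
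$\beta = \alpha \cup \ii$.
\end{proof}

For example, take $(n,k) = (3,2)$. Then $V_2$ is spanned by the eight squarefree
monomials, $U$ is spanned by $e_2$ and $e_3$, and $\Phi$ is given by
\begin{align*}
(1|23) + (2|13) + (3|12) &\mapsto 1, & (2|13) &\mapsto x_2, & (3|12) &\mapsto x_3, \\
(12|3) + (13|2) + (23|1) &\mapsto e_1, & (13|2) &\mapsto x_1x_3, &
(23|1) &\mapsto x_2x_3.
\end{align*}
This exhibits $S_{3,2} \cong P_{(3)}^{\oplus 2} \oplus P_{(1,2)} \oplus P_{(2,1)}$.

\section{Characteristic formulas}
\label{Characteristic}

We use the characteristic maps of Krob and Thibon \cite{KT}. On projective modules,
$\ch$ is additive and sends $P_\alpha$ to the noncommutative ribbon function
$\sss_\alpha$. Let $C_\alpha$ be the one-dimensional module on which $\pib_i$ acts as
$-1$ for $i \in \Des(\alpha)$ and as $0$ otherwise; these are all the simple modules
\cite{Norton}. The map $\Ch$ is additive on exact sequences and sends $C_\alpha$ to the
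fundamental quasisymmetric function $F_{\Des(\alpha)}$. For graded modules, $\ch_t$ and
$\Ch_t$ weight the component of degree $d$ by $t^d$.

The bigraded characteristic depends on a decomposition into cyclic modules. As in
\cite{HR}, we use the summands $\FF[\OP_\alpha]$. The $p$th term of the length
filtration of $\FF[\OP_\alpha]$ is spanned by the elements
$(w,\alpha) = \pib_w(\mathrm{id},\alpha)$ with $\inv(w) \geq p$. Let $S^{(p)}$ be the
image under $\Phi$ of the sum of these terms. By \eqref{g-basis}, it is spanned by the
elements of \eqref{product-basis} with $\inv(w) \geq p$, so it is graded. Then
\[
\Ch_{q,t}(S_{n,k}) := \sum_{p \geq 0} q^p \, \Ch_t \big( S^{(p)} / S^{(p+1)} \big).
\]
The major index of $\sigma = (w,\alpha)$ defined in \cite{HR} is
$\maj(\sigma) = \maj(w) + |\mu(\sigma)|$, which is the degree of $\Phi(g_\sigma)$.

\begin{theorem}
\label{characteristic}
We have
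\begin{align*}
\ch_t(S_{n,k}) &= \sum_{\gamma \models n} t^{\maj(\gamma)}
\qbin{n-\ell(\gamma)}{k-\ell(\gamma)}_t \sss_\gamma, \\
\Ch_{q,t}(S_{n,k}) &= \sum_{(w,\alpha) \in \OP_{n,k}}
q^{\inv(w)} t^{\maj(w,\alpha)} F_{\iDes(w)}
= \sum_{w \in \symm_n} q^{\inv(w)} t^{\maj(w)}
\qbin{n-\des(w)-1}{k-\des(w)-1}_t F_{\iDes(w)}.
\end{align*}
\end{theorem}

\begin{proof}
The first formula follows from Theorem~\ref{main}(i) and \eqref{box}. By
\eqref{multiplication}, the class of $e_\mu b_w$ in $S^{(p)}/S^{(p+1)}$, where
$p = \inv(w)$, spans a simple module with characteristic $F_{\iDes(w)}$. Its degree is
$\maj(w) + |\mu|$. Summing over \eqref{product-basis}, indexed either by $\OP_{n,k}$ or
by the pairs $(w,\mu)$, gives the other two expressions.
\end{proof}

The next corollary ends with the identity for which Huang and Rhoades asked for a
conceptual explanation \cite[\S7.1]{HR}. The explanation is that both sides are
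computed on the same space $V_k/U$.

\begin{corollary}
\label{frobenius}
Writing $s_\gamma$ for the ribbon Schur function, we have
\[
\Ch_t(S_{n,k}) = \sum_{\gamma \models n} t^{\maj(\gamma)}
\qbin{n-\ell(\gamma)}{k-\ell(\gamma)}_t s_\gamma
= \sum_{Q \in \SYT(n)} t^{\maj(Q)} \qbin{n-\des(Q)-1}{k-\des(Q)-1}_t s_{\shape(Q)}.
\]
This equals the graded Frobenius series $\grFrob(R_{n,k};t)$ of $R_{n,k}$ over $\QQ$.
\end{corollary}

\begin{proof}
Set $q=1$ in Theorem~\ref{characteristic}. The displayed formulas then follow from the
classical identities \cite{Gessel}
\[
\sum_{\Des(w) = \Des(\gamma)} F_{\iDes(w)} = s_\gamma
= \sum_{\Des(Q) = \Des(\gamma)} s_{\shape(Q)},
\]
in which $w$ ranges over $\symm_n$ and $Q$ over the standard Young tableaux of size
$n$.

These formulas do not depend on the field, so take $\FF = \QQ$. The spaces $V_k$ and
$U$ are graded, and they are stable under both $\symm_n$ and $H_n(0)$
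(Lemma~\ref{layer}). By Proposition~\ref{key}, it suffices to prove
$\Ch(X) = \Frob(X)$ for every finite-dimensional space $X$ of polynomials that is
stable under both actions.

For $\alpha \models n$, the element $\pi_{w_0(\alpha^c)}$ acts on any module as a
projection onto the common kernel of the $\pib_j$ with $j \notin \Des(\alpha)$. Its
rank is additive on exact sequences. On $C_\beta$ the rank is $1$ if
$\beta \preceq \alpha$ and $0$ otherwise, which is the coefficient of the monomial
quasisymmetric function $M_\alpha$ in $F_{\Des(\beta)}$. So its rank on $X$ is the
coefficient of $M_\alpha$ in $\Ch(X)$. By \eqref{poly-action}, the common kernel in $X$
is the space of invariants of the Young subgroup $\symm_\alpha$. By Frobenius
reciprocity, the dimension of that space is the coefficient of $M_\alpha$ in
$\Frob(X)$.
\end{proof}

\section{Hilbert series and Artin basis}
\label{Hilbert}

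An \emph{$(n,k)$-staircase} is a shuffle of $(k-1, \dots, 1, 0)$ with $n-k$ further
copies of $k-1$. Let $\CCC_{n,k}$ be the set of monomials that divide $\xx^a$ for some
staircase $a$. In this section, initial monomials are taken in the lexicographic term
order with $x_n > \cdots > x_1$. The $q$-Stirling number is
$\Stir_q(n,k) = h_{n-k}([1]_q, \dots, [k]_q)$, and $\rev_q$ reverses the coefficients
of a polynomial in $q$. The alternants in the next proof are modeled on the harmonic
polynomials for $R_{n,k}$ studied in \cite{RW, RYZ}.

\begin{theorem}
\label{artin}
The set $\CCC_{n,k}$ is the standard monomial basis of $S_{n,k}$, and
$\Hilb(S_{n,k};q) = \rev_q([k]!_q \, \Stir_q(n,k))$.
\end{theorem}

\begin{proof}
The initial ideals of $I_{n,k}$ and $J_{n,k}$ both contain the powers $x_i^k$ and the
initial monomials of the nonzero elements of $U$. This leaves $\dim V_k - \dim U$
monomials. By Proposition~\ref{key} that is the codimension of either ideal, so the two
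initial ideals are equal.

Let $a$ be a staircase, and let $Y$ be the set of $k$ variables in the positions of
$(k-1,\dots,0)$. Let $\Alt$ be the signed sum over the permutations of $Y$, and let
$\phi(f)$ be the coefficient of $\xx^a$ in $\Alt(f)$. Clearly $\phi$ kills the
multiples of each $x_i^k$. For any $g$, every monomial of $\Alt(g)$ has distinct
exponents on $Y$, and so has degree at least $\binom{k}{2}$ in $Y$. For $j > n-k$,
every monomial of $e_j$ involves a variable of $Y$. Since
$\Alt(e_j g) = e_j \Alt(g)$ and $\xx^a$ has degree $\binom{k}{2}$ in $Y$, we get
$\phi(e_j g) = 0$. Thus $\phi$ kills $I_{n,k}$. On the other hand, $\xx^a$ is the
smallest monomial in its orbit under the permutations of $Y$. So $\phi(f) \neq 0$
whenever $f$ has initial monomial $\xx^a$. It follows that $\xx^a$ and its divisors are
standard.

It remains to count $\CCC_{n,k}$. Read a word $a \in \{0,\dots,k-1\}^n$ from left to
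right with a counter that starts at $k$ and drops by one at each entry smaller than its
current value. The counter greedily selects a subsequence bounded by $(k-1,\dots,0)$,
so it reaches $0$ exactly when $\xx^a \in \CCC_{n,k}$. Give an entry $c$ the weight
$q^{k-1-c}$. When the counter is $r$, the entries that lower it have total weight
$q^{k-r}[r]_q$, and the others have total weight $[k-r]_q$. Hence
\[
\sum_{m \in \CCC_{n,k}} q^{n(k-1) - \deg m}
= q^{\binom{k}{2}} \, [k]!_q \; h_{n-k}([1]_q, \dots, [k]_q).
\]
At $q=1$ this is $|\OP_{n,k}|$, which is $\dim S_{n,k}$ by Theorem~\ref{main}. So
$\CCC_{n,k}$ contains all the standard monomials, and the display gives the Hilbert
series.
\end{proof}

\section{Conclusion}
\label{Conclusion}

We have not reproved the Gr\"obner basis of $J_{n,k}$ by Demazure characters given in
\cite{HR}, and nothing above depends on it. Nor have we used any theorem of \cite{HRS}.
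Proposition~\ref{key} therefore also gives new proofs of the Garsia--Stanton basis, the
Artin basis, and the Schur expansion of the graded Frobenius series of $R_{n,k}$ found
there.

Another way to compare the two characteristics is to deform one action into the other.
Kim, Lee, and Oh \cite{KLO} show that specializing a free module for the generic Hecke
algebra turns its Frobenius characteristic into the quasisymmetric one, and
\cite{HRSc} constructs a deformation linking $R_{n,k}$ and $S_{n,k}$. The proof of
Corollary~\ref{frobenius} needs no deformation, because $I_{n,k}$ and $J_{n,k}$ meet
$V_k$ in the same subspace.

\end{document}
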